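# The refined adjunction inequality for all circle actions on 4-manifolds, and its sharpness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kronheimer, Friedl–Vidussi and Nagel proved the bound $x(\alpha)\ge|\alpha\cdot\alpha|+\|p_*\alpha\|_T$ for the complexity of surfaces in circle bundles over most irreducible 3-manifolds. We prove it over every closed oriented 3-manifold, for all classes orthogonal to the spherical classes. More generally, we prove it for every nontrivial smooth circle action, and for connected sums of arbitrarily many 4-manifolds with injective circle actions. For injective actions the bound is exactly the infimum of the normalized complexity over finite covers. However, $x(\alpha)$ itself can exceed the bound by an arbitrarily large amount, even in $S^1\times N$ with $N$ hyperbolic. This answers a question of Friedl and Vidussi.

## 1. Introduction

Manifolds, surfaces and circle bundles are smooth and oriented. Surfaces are closed and may be disconnected. For a surface $F$ with components $F_j$, put $\chi_-(F)=\sum_j\max(0,-\chi(F_j))$. For a closed 4-manifold $M$ and $\alpha\in H_2(M;\mathbb Z)$, let $x(\alpha)$ be the least value of $\chi_-$ on embedded surfaces representing $\alpha$. In a 3-manifold the same definition gives the Thurston norm $\|\cdot\|_T$.

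### Previous results

Let $p\colon M\to N$ be a circle bundle over a closed 3-manifold, with Euler class $e$. Consider the inequality
$$x(\alpha)\ \ge\ |\alpha\cdot\alpha|+\|p_*\alpha\|_T. \tag{1}$$

Kronheimer [Kr99] proved (1) for $M=S^1\times N$ when $N$ is irreducible with nonzero Thurston norm. He also treated certain other products, including some with reducible $N$ ([Kr99, Theorem 10]; see the account in [FV09]).

Friedl and Vidussi [FV, Theorem 1.1] proved (1) for all but finitely many $e$ when $N$ is irreducible, excluding graph manifolds with no nonpositively curved metric. The best result for general bundles (see the survey [DL]) is the following.

**Nagel's theorem** [Na]. *If $N$ is closed, irreducible, not Seifert fibred and not covered by a torus bundle, then (1) holds for every circle bundle over $N$ and every $\alpha$.*

Nakashima [Nk] computed the minimal genus function of $\Sigma_g\times T^2$. For connected sums of a few suitable 4-manifolds, the Bauer–Furuta invariant gives adjunction inequalities; for example, [IS] treats two or three summands.

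Equality in (1) is known under additional hypotheses, such as the non-vanishing of an Alexander polynomial [Kr99], [FV, §4]. Friedl and Vidussi asked whether equality always holds [FV, Question 4.3].

### New results

For a class $\alpha\in H_2(X)$ of any space, let $\|\alpha\|$ be **one half of its Gromov $\ell^1$-seminorm**. For a circle bundle over a 3-manifold, $\|\alpha\|=\|p_*\alpha\|_T$ (see §2).

Call $\alpha\in H_2(M)$ **admissible** if $\alpha\cdot s=0$ for every *spherical* class $s$, that is, every $s$ in the image of $\pi_2(M)\to H_2(M)$. If $\pi_2(M)=0$, every class is admissible.

Following [CR], call a circle action **injective** if the orbit loop $t\mapsto t\cdot y$ has infinite order in $\pi_1(M,y)$. For a circle bundle this means that $e$ vanishes on $\pi_2(N)$.

**Theorem A.**

1. *Let $M$ be a closed connected 4-manifold with a nontrivial smooth circle action. Every admissible $\alpha\in H_2(M)$ satisfies*
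$$x(\alpha)\ge|\alpha\cdot\alpha|+\|\alpha\|.$$
*In particular, (1) holds for every admissible class in every circle bundle over every closed 3-manifold.*

2. *Let $M_1,\dots,M_r$ be closed connected 4-manifolds with injective circle actions, and let $\alpha_i\in H_2(M_i)$ be admissible. In $M_1\#\cdots\#M_r$, the class $\alpha=\sum\alpha_i$ satisfies*
$$x(\alpha)\ge|\alpha\cdot\alpha|+\sum_i\|\alpha_i\|.$$

The action need not be free, and the orbit space need not be irreducible. Part 2 gives, for example, $x(\alpha)\ge|\alpha\cdot\alpha|$ for every class in $\#^rT^4$ and every $r$, although the Seiberg–Witten invariants vanish for $r\ge2$.

Admissibility cannot be dropped. For bundles whose fibre has infinite order, we determine exactly when (1) holds for all classes.

**Corollary B.** *Let $N$ be closed and connected, and suppose that $e$ vanishes on $\pi_2(N)$. Then (1) holds for all $\alpha\in H_2(M)$ if and only if $N$ has no $S^1\times S^2$ summand and $e$ is non-torsion on at most one prime summand.*

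The next theorem shows that the bound is the best possible among bounds that are multiplicative under finite covers. We write $q^!$ for the transfer of a covering $q$.

**Theorem C.** *Let $M$ be closed and connected, and either a circle bundle over a 3-manifold or a 4-manifold with an injective circle action. For every admissible $\alpha$,*
$$\inf_q\frac{x(q^!\alpha)}{\deg q}=|\alpha\cdot\alpha|+\|\alpha\|,$$
*where $q$ ranges over the finite covers of $M$. Consequently, $x(q^!\alpha)=\deg q\cdot x(\alpha)$ for all $q$ if and only if $x(\alpha)=|\alpha\cdot\alpha|+\|\alpha\|$.*

**Theorem D.** *Let $K\ge0$ be an integer and $s$ an even integer. Every closed hyperbolic 3-manifold has a finite cover $N$ with a class $\alpha\in H_2(S^1\times N)$ such that $\alpha\cdot\alpha=s$ and*
$$x(\alpha)\ge|\alpha\cdot\alpha|+\|p_*\alpha\|_T+K.$$

Thus [FV, Question 4.3] has a negative answer. By Theorem C, the function $x$ is not multiplicative under finite covers in these examples when $K>0$; compare [Kr98, Question 7.8].

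### Method

Nagel's theorem is our only gauge-theoretic input. Given a surface, we pass to a large finite cover and add tubes, whose number is small compared with the degree. We then re-embed the surface in a circle bundle over a *different* 3-manifold, to which Nagel's theorem applies.

The use of finite covers follows Friedl–Vidussi, and unwrapping the circle direction goes back to Kronheimer. The idea of altering the bundle away from the surface appears in Nagel's proof, which changes the Euler class. Here we change the base.

## 2. Tools

### Quoted results

Besides Nagel's theorem and standard 3-manifold topology, including geometrization, we use the following.

**(F1)** The seminorm $\|\cdot\|$ has these properties.

- A map $f\colon G\to X$ from a surface satisfies $\|f_*[G]\|\le\chi_-(G)$, and a finite cover satisfies $\|q^!\alpha\|=\deg q\cdot\|\alpha\|$ [Gr].
- A map that is surjective on $\pi_1$ with amenable kernel preserves the seminorm [Gr, §3.1].
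- In a closed 3-manifold, $\|\cdot\|=\|\cdot\|_T$ [Ga, Corollary 6.18].

In particular, $\|\alpha\|=\|p_*\alpha\|_T$ for circle bundles.

**(F2)** The fundamental group $\pi$ of a closed 3-manifold is residually finite [He]. It is also good in Serre's sense, by work of Wilton–Zalesskii and Cavendish building on Agol and Wise; see [AFW, §5.2]. In particular, every class in $H^2(\pi;\mathbb Z/k)$ vanishes on some finite-index subgroup.

**(F3)** A closed orientable 3-orbifold that is covered by a manifold is finitely covered by a manifold [BLP, Corollary 1.3].

**(F4)** Every closed hyperbolic 3-manifold has a finite cover whose fundamental group surjects onto the free group of rank two [Ag].

### Tubes

Replacing two discs of a surface by an annulus raises $\chi_-$ by at most $2$. It leaves $\chi_-$ unchanged if the annulus joins a sphere component to another component. Resolving a transverse double point is an operation of this kind.

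Let $F$ and $A$ be transverse surfaces in a 4-manifold, with $A$ connected. Two intersection points of opposite sign can be removed by tubing $F$ along an arc in $A$. This preserves $[F]$ and changes $F$ only near $A$. Hence:

**(T)** $F$ can be made to meet $A$ in exactly $|F\cdot A|$ points, while $\chi_-(F)$ increases by at most the original number of intersection points.

### Handles

Let $Z$ be a closed 4-manifold, possibly disconnected. Choose finitely many pairs of 4-balls, all disjoint, called *feet*. Remove their interiors to obtain $Z^\circ$. Glue the two boundary spheres of each pair by the restriction of an orientation-reversing diffeomorphism between the balls. We write $Z^+$ for any manifold obtained in this way. The connected sum of the components of $Z$ is an example.

The maps $H_2(Z)\leftarrow H_2(Z^\circ)\to H_2(Z^+)$ are isomorphisms preserving intersection numbers, and we identify these groups. By the disc theorem, the feet may be shrunk and moved within their components. Put
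$$\mu(\alpha)=|\alpha\cdot\alpha|+\|\alpha\|,$$
computed in $Z$. Both $\alpha\cdot\alpha$ and $\|\alpha\|$ are sums over the components of $Z$.

Covers of disconnected manifolds will have the same degree over each component. This can always be arranged by taking disjoint copies. A cover $q\colon\widetilde Z\to Z$ of degree $D$ induces a cover $\widetilde Z^+\to Z^+$, by pairing the lifts of paired feet. If $F\subset Z^+$ represents $\alpha$, its preimage $\widetilde F$ represents $q^!\alpha$, and
$$\chi_-(\widetilde F)=D\chi_-(F),\qquad \mu(q^!\alpha)=D\mu(\alpha). \tag{2}$$
Since $q^!\alpha\cdot s=\alpha\cdot q_*s$, transfers of admissible classes are admissible.

**Lemma 2.1.** *If $Z$ is connected, every surface $F\subset Z^+$ is diffeomorphic to a surface in $Z$ with the same homology class.*

*Proof.* Put all the feet inside one ball $B\subset Z$. Then $Z^+=(Z\setminus\operatorname{int}B)\cup Y$, where $Y$ is a punctured connected sum of copies of $S^1\times S^3$. Let $C\subset Y$ consist of one circle $S^1\times\{\mathrm{pt}\}$ in each summand. By general position we may assume that $F$ misses $C$.

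Since $S^1\times\mathbb R^3$ embeds in $S^4$, the manifold $Y\setminus C$ embeds in $B$ by a map that is the identity on the boundary. So $Z^+\setminus C$ embeds in $Z$ by a map that is the identity outside $Y$. The image of $F$ has the required class in $H_2(Z,B)$, and $H_2(Z)\to H_2(Z,B)$ is injective. ∎

## 3. Changing the base

Let $p\colon M\to N$ be a circle bundle over a closed, possibly disconnected, 3-manifold. Fix the following data.

- A finite union $\mathcal S\subset N$ of disjoint 2-spheres. Let $N^c$ be the result of cutting $N$ along $\mathcal S$ and capping off with balls.
- A link $\Gamma\subset N\setminus\mathcal S$ with one component in each component of $N^c$. We require each component of its exterior in $N^c$ to be irreducible with incompressible boundary.
- A manifold $M^+$ whose feet lie over a union $\mathcal B$ of disjoint 3-balls in $N\setminus(\mathcal S\cup\Gamma)$.

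**Proposition 3.1.** *Let $F\subset M^+$ be a surface representing $\alpha$. If $F$ is disjoint from $p^{-1}(\Gamma)$ and from a section of $p$ over $\mathcal S$, then $\chi_-(F)\ge\mu(\alpha)$.*

*Proof.* **Step 1: replace the spheres by handles.** For each sphere $S\subset\mathcal S$, use the section to identify $p^{-1}(S)$ with $S^1\times S$. Since $F$ is compact and misses the section, there is an open arc $J_S$, with closure different from $S^1$, such that
$$F\cap p^{-1}(S)\subset J_S\times S.$$
Using these trivializations, extend the bundle over the capping balls. This gives a circle bundle $M^c\to N^c$.

Choose a smooth 4-ball $Q_S\subset S^1\times D^3$ whose boundary contains $J_S\times\partial D^3$. For instance, take the product of a slightly longer closed arc with $D^3$ and round its corners. There is one copy of $Q_S$ over each of the two balls capping $S$. Use these two copies as a new pair of feet, glued by the identity, which reverses orientation.

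Together with the old feet, these define a manifold $(M^c)^+$. The gluing re-identifies the two copies of $J_S\times S$. Hence the open set
$$M^+\setminus\bigcup_{S\subset\mathcal S}(S^1\setminus J_S)\times S,$$
which contains $F$, is also an open subset of $(M^c)^+$, with the same orientation.

**Step 2: construct the new base.** Let $V\subset N\setminus(\mathcal S\cup\mathcal B)$ be a closed tubular neighbourhood of $\Gamma$ such that $F$ misses $p^{-1}(V)$. Put $E=N^c\setminus\operatorname{int}V$. Let $P$ be the exterior of a hyperbolic link in $S^3$ with as many components as $\Gamma$. Glue by any orientation-reversing diffeomorphism of the boundaries to form
$$N'=E\cup P.$$

The manifold $N'$ is closed and connected. It is a union of irreducible manifolds along incompressible tori. So it is irreducible, and $\pi_1(P)$ injects into $\pi_1(N')$.

The group $\pi_1(P)$ contains $\mathbb Z^2$, is not virtually solvable, and has no nontrivial cyclic normal subgroup. Thus $N'$ is not covered by a torus bundle. If $N'$ were Seifert fibred, $\pi_1(P)$ would inject into the group of the base 2-orbifold. This is impossible, because a closed 2-orbifold group containing $\mathbb Z^2$ is virtually abelian. So Nagel's theorem applies to $N'$.

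The bundle $M^c$ is trivial over $V$, and hence over $\partial E$. Gluing $S^1\times P$ to $M^c|_E$ gives a circle bundle $p'\colon M'\to N'$. All feet lie over $E$. Thus $F$ lies in $(M')^+$ and misses $(p')^{-1}(P)$.

Let $\alpha'\in H_2(M')$ be its class. The oriented normal bundle of $F$ has not changed, so $\alpha'\cdot\alpha'=\alpha\cdot\alpha$. Put $\sigma=p_*\alpha$ and $\sigma'=p'_*\alpha'$. Lemma 2.1 and Nagel's theorem give
$$\chi_-(F)\ge|\alpha\cdot\alpha|+\|\sigma'\|_T.$$
It remains to prove that $\|\sigma'\|_T\ge\|\sigma\|_T$.

**Step 3: compare the norms.** Let $\lambda$ be a loop in the base that misses the projections of the feet. Its intersection number with the projected class is the intersection number of $F$ with the torus over $\lambda$. Therefore
$$\sigma'\cdot\lambda=0\quad\text{for }\lambda\subset P,\qquad\quad
\sigma'\cdot\lambda=\sigma\cdot\lambda\quad\text{for }\lambda\subset N\setminus(\mathcal S\cup V\cup\mathcal B). \tag{3}$$

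Represent $\sigma'$ by a norm-minimizing incompressible surface $\Sigma'$ without sphere components. Isotope it so that each circle of $\Sigma'\cap\partial P$ is essential in both surfaces. All components of $\Sigma'\cap E$ and $\Sigma'\cap P$ then have $\chi\le0$. Hence $-\chi(\Sigma'\cap E)\le\|\sigma'\|_T$.

By (3), the oriented circles on each torus of $\partial P$ sum to zero in the homology of that torus. They can therefore be joined in oppositely oriented pairs by disjoint annuli in $V$, taking adjacent pairs first. Adding these annuli to $\Sigma'\cap E$ gives a closed surface $\Sigma\subset N^c$. It has no sphere components, so
$$\chi_-(\Sigma)\le\|\sigma'\|_T.$$

Isotope $\Sigma$ off the capping balls and regard it as a surface in $N\setminus\mathcal S$. Every loop in $N\setminus\mathcal S$ can be homotoped there off $V\cup\mathcal B$. By (3), the Poincaré dual of $\sigma-[\Sigma]$ vanishes on $N\setminus\mathcal S$. The exact sequence
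$$H_2(\mathcal S)\to H_2(N)\to H_2(N,\mathcal S)\cong H^1(N\setminus\mathcal S)$$
shows that $\sigma$ is represented by $\Sigma$ together with suitably oriented parallel copies of spheres in $\mathcal S$. Hence $\|\sigma\|_T\le\chi_-(\Sigma)\le\|\sigma'\|_T$. ∎

## 4. Circle bundles over arbitrary 3-manifolds

We now show that the disjointness hypotheses of Proposition 3.1 can be achieved in finite covers at negligible cost.

**Lemma 4.1.** *Let $\pi$ be the fundamental group of a closed aspherical 3-manifold, let $g\in\pi$, and let $k\ge2$. There is a finite quotient of $\pi$ in which the image of $\langle g\rangle$ has index at least $k$.*

*Proof.* Suppose not. Let $H$ be the intersection of all subgroups of index less than $k$. It is normal and has finite index. In every finite quotient, the image of $H$ lies in the image of $\langle g\rangle$ and so is cyclic. By residual finiteness, $H$ is abelian. As the fundamental group of a closed aspherical 3-manifold, it must be $\mathbb Z^3$. But then its image in the finite group $\pi/2H$ is not cyclic. ∎

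**Theorem 4.2.** *Let $p\colon M\to N$ be a circle bundle over a closed, possibly disconnected, 3-manifold. Suppose that the fibre has infinite order in the fundamental group of each component of $M$. If a surface $F\subset M^+$ represents an admissible class $\alpha\in H_2(M)$, then $\chi_-(F)\ge\mu(\alpha)$.*

*Proof.* **Step 1: choose spheres and knots.** By (2), we may first pass to a finite cover. By the prime decomposition theorem, closed 3-manifold groups are virtually torsion-free. So we may assume that each component of $N$ has torsion-free fundamental group.

There is then a sphere system $\mathcal S$ such that each component $N_i$ of $N^c$ is either $S^3$, or irreducible and aspherical. Each $\pi_1(N_i)$ is a free factor of the fundamental group of a component of $N$. Move the feet so that they lie over a union $\mathcal B$ of small disjoint balls missing $\mathcal S$.

Put $\sigma=p_*\alpha$. In each $N_i$ choose a knot $\gamma_i$, away from $\mathcal B$ and the capping balls, as follows.

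- If $N_i$ is aspherical, choose $\gamma_i$ homotopically nontrivial with $\sigma\cdot\gamma_i=0$. This is possible because $\pi_1(N_i)$ does not inject into $\mathbb Z$.
- If $N_i=S^3$, choose a trefoil in a small ball disjoint from $p(F\cap M^\circ)$. This is possible because that set is compact and has measure zero.

The Euler class vanishes on $\pi_2$, so there is a section $\widehat S$ over each sphere $S\subset\mathcal S$. The spheres $\widehat S$ and the tori $T_i=p^{-1}(\gamma_i)$ are pairwise disjoint. Admissibility and the choice of $\gamma_i$ give
$$\alpha\cdot[\widehat S]=0,\qquad \alpha\cdot[T_i]=0. \tag{4}$$
Perturb $F$ to be transverse to all of them, keeping it disjoint from the tori over the trefoils. Let $n$ be the total number of intersection points. This number is now fixed.

**Step 2: choose a cover.** Let $k\ge2$. Each component of $N$ has a finite regular cover with the following two properties.

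(a) The pullback of $e$ is divisible by $k$.

(b) For every aspherical $N_i$ arising from that component, each component of the induced cover of $N_i$ contains at least $k$ components of the preimage of $\gamma_i$.

For (a), the reduction of $e$ modulo $k$ vanishes on $\pi_2$. By the Hopf exact sequence it comes from $H^2(\pi_1;\mathbb Z/k)$, so it dies in a finite cover by (F2). For (b), apply Lemma 4.1 and compose with the retraction onto the free factor $\pi_1(N_i)$. Both properties persist in further covers, so they can be achieved simultaneously.

Taking disjoint copies gives a cover $\widetilde N\to N$ of constant degree $d$. Write the pullback of $e$ as $k\tilde e$, and let $\widetilde M\to\widetilde N$ be the circle bundle with Euler class $\tilde e$. Its quotient by $\mathbb Z/k\subset S^1$ is the pullback of $M$. We obtain a cover
$$q\colon\widetilde M\to M$$
of degree $D=kd$, which has degree $k$ on each fibre. The preimage $\widetilde F\subset\widetilde M^+$ meets the preimages of the spheres $\widehat S$ and the tori $T_i$ in $Dn$ points altogether.

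**Step 3: select lifts with few intersections.** Let $\widetilde{\mathcal S}$ be the preimage of $\mathcal S$, and let $\widetilde N^c$ be the corresponding capped manifold. Make the following selections.

- Over each sphere of $\widetilde{\mathcal S}$, the preimage of the corresponding $\widehat S$ consists of $k$ disjoint sections. Select one that meets $\widetilde F$ in the fewest points.
- In each aspherical component of $\widetilde N^c$, there are at least $k$ knots covering the corresponding $\gamma_i$. Select one whose torus meets $\widetilde F$ in the fewest points.
- In each $S^3$ component, select the lifted trefoil. Its torus misses $\widetilde F$.

The selected sections and tori meet $\widetilde F$ in at most $Dn/k$ points altogether. Each has algebraic intersection zero with $\widetilde F$, by (4) and the formula $q^!\alpha\cdot s=\alpha\cdot q_*s$. By (T), there is a surface $F'$ representing $q^!\alpha$, disjoint from all of them, with
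$$\chi_-(F')\le D\chi_-(F)+Dn/k.$$

**Step 4: apply Proposition 3.1.** We check that each selected knot has irreducible exterior with incompressible boundary. This is standard for the trefoil.

In an aspherical component, the selected knot is homotopically nontrivial because $\pi_1(N_i)$ is torsion-free. It therefore lies in no ball, so its exterior is irreducible. If the boundary were compressible, the exterior would be a solid torus. The ambient component would then have cyclic fundamental group, which is impossible.

Proposition 3.1 and (2) now give
$$D\mu(\alpha)=\mu(q^!\alpha)\le\chi_-(F')\le D\chi_-(F)+Dn/k.$$
Divide by $D$ and let $k\to\infty$. ∎

## 5. Proofs of Theorem A and Corollary B

Let $S^1=\mathbb R/\mathbb Z$ act nontrivially on a closed connected 4-manifold $M$. Dividing by the finite kernel, we may assume that the action is effective. Let $h\in\pi_1(M)$ be the class of the orbit loop. It is central.

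The first lemma below follows the approach of [CR]. The second is a form of a vanishing theorem of Browder and Hsiang [BH].

**Lemma 5.1.** *If $h$ has infinite order, then $M$ is finitely covered by a circle bundle whose fibre has infinite order.*

*Proof.* There are no fixed points, since $h\ne1$. Lift the action to an action of $\mathbb R$ on the universal cover $U$. The time-one map is the deck transformation $h$, so the $\mathbb R$-action is proper.

It is also free. Suppose that a time $t\ne0$ fixes a point. Then $t$ is rational, because the isotropy groups in $M$ are finite. So a nonzero power of $h$ has a fixed point and is trivial, a contradiction.

Thus $Y=U/\mathbb R$ is a simply connected 3-manifold. The group $\Lambda=\pi_1(M)/\langle h\rangle$ acts on $Y$ properly discontinuously and cocompactly, preserving orientation. Its stabilizers are isomorphic to the isotropy groups of the circle action, so it acts effectively.

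By (F3), some finite-index subgroup $\Lambda'$ acts freely. The cover of $M$ corresponding to the preimage of $\Lambda'$ is a circle bundle over $Y/\Lambda'$, with fibre class $h$. ∎

**Lemma 5.2.** *If $h$ has finite order and $\alpha$ is admissible, then $\alpha\cdot\alpha=0$.*

*Proof.* Let $\xi$ be the generating vector field, and let $\omega$ be an invariant closed 2-form Poincaré dual to $\alpha$. The form $\iota_\xi\omega$ is closed.

Suppose that $h^m=1$ with $m\geq 1$. For a loop $\lambda$, the singular torus $(t,u)\mapsto(mt)\cdot\lambda(u)$ compresses, so its class is spherical. The integral of $\omega$ over it, which is $\pm m\int_\lambda\iota_\xi\omega$, therefore vanishes. Hence $\iota_\xi\omega=dH$ for an invariant function $H$.

An arc between two fixed points sweeps out a sphere. So $H$ takes the same value at all fixed points, and we normalize this value to be zero.

The form $\omega+zH$ is closed for the equivariant differential $d-z\iota_\xi$. Its square restricts to zero on the fixed set, whose components have dimension at most two. The localization formula [AB] expresses the integral of an equivariantly closed form in terms of its restriction to the fixed set. It gives $\int_M\omega^2=0$. ∎

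**Proof of Theorem A.** For part 2, put $M=\bigsqcup M_i$, so that the connected sum is a manifold $M^+$. By Lemma 5.1, $M$ has a finite cover to which Theorem 4.2 applies. The inequality descends by (2).

For injective actions, part 1 is the case $r=1$. For other actions, $\alpha\cdot\alpha=0$ by Lemma 5.2, and $x(\alpha)\ge\|\alpha\|$ by (F1). ∎

*Remark.* Injectivity is needed in part 2. Let $A,B\subset T^4$ be coordinate tori meeting once positively, and let $\ell$ be the class of a line in $\mathbb{CP}^2$. In $T^4\#\mathbb{CP}^2$ there are disjoint tori in the classes $[A]+\ell$ and $[B]-\ell$. So the class $[A]+[B]$ has square $2$ and complexity $0$.

**Proof of Corollary B.** Choose disjoint spheres $S_i$ cutting off the prime summands $N_i$, and also one nonseparating sphere in each $S^1\times S^2$ summand. These spheres generate $\pi_2(N)$ as a $\pi_1$-module. Since $e$ vanishes on $\pi_2(N)$, the map $\pi_2(M)\to\pi_2(N)$ is an isomorphism. So sections over these spheres generate the spherical classes of $M$.

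If all these sections are torsion in homology, every class is admissible and Theorem A gives (1).

Suppose instead that a section $\widehat S$ is not torsion. Choose $\alpha$ with $\alpha\cdot[\widehat S]=b>0$. By (T), $\alpha$ has a connected representative $F$ meeting $\widehat S$ in exactly $b$ points. The normal bundle of $\widehat S$ is trivial. Add $a$ parallel copies of $\widehat S$ to $F$ and resolve the $ab$ intersections. For $\alpha_a=\alpha+a[\widehat S]$ this gives
$$x(\alpha_a)\le\max\{0,\,-\chi(F)+2a(b-1)\},\qquad \alpha_a\cdot\alpha_a=\alpha\cdot\alpha+2ab.$$
So (1) fails for large $a$.

It remains to decide when all the sections are torsion. A section over a nonseparating sphere is not torsion, since its projection is not.

Assume there are no $S^1\times S^2$ summands, and write the Poincaré dual of $e$ as $\sum\lambda_i$ with $\lambda_i\in H_1(N_i)$. The section over $S_i$ extends over the punctured $N_i$ away from a link $L_i$ representing $\lambda_i$. It winds once around the fibre along each meridian of $L_i$. Thus $[\widehat S_i]=\pm[p^{-1}(L_i)]$.

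By the Gysin sequence, this class is torsion exactly when $\lambda_i$ is a multiple of $\sum_j\lambda_j$ in $H_1(N;\mathbb Q)=\bigoplus_jH_1(N_j;\mathbb Q)$. That holds for all $i$ exactly when at most one $\lambda_i$ is rationally nonzero. ∎

## 6. Proof of Theorem C

The next lemma combines the construction in [Kr99] and [FV, §4.1] with a classical tubing argument (compare [MP]).

**Lemma 6.1.** *Let $p\colon M\to N$ be a circle bundle over a closed connected 3-manifold. Suppose that $p_*\alpha$ is represented by a surface $\Sigma$ with $n$ components of positive genus. Then*
$$x(\alpha)\le|\alpha\cdot\alpha|+\chi_-(\Sigma)+2n.$$

*Proof.* By the Gysin sequence, every class in $\ker p_*$ is represented by the tori over a link. So we may assume that $p_*\alpha\neq0$.

Consider the directed graph whose vertices are the components of $N\setminus\Sigma$ and whose edges are the co-oriented components of $\Sigma$. Suppose that two distinct edges both enter, or both leave, some vertex. Then the corresponding components can be joined by a tube in that region, compatibly with orientations. Repeat this as long as possible. The number of components decreases each time, so the process ends.

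Only tubes joining two components of positive genus raise $\chi_-$, and there are at most $n$ of those. The final surface $\Sigma'$ therefore satisfies $\chi_-(\Sigma')\le\chi_-(\Sigma)+2n$.

Its graph is a directed path or a directed cycle. A path would give $[\Sigma']=0$, so it is a cycle. Hence all components of $\Sigma'$ are homologous. Since $\langle e,p_*\alpha\rangle=0$, the Euler class vanishes on each of them. So there is a section $\widehat\Sigma$ over $\Sigma'$.

Write $\alpha=[\widehat\Sigma]+[p^{-1}(L)]$ for a link $L$. By banding $L$ along arcs in $\Sigma'$, remove pairs of intersections of opposite sign on each component. The components are homologous, so all remaining intersections have the same sign.

Both $\widehat\Sigma$ and $p^{-1}(L)$ have square zero. They therefore meet in exactly $|\alpha\cdot\alpha|/2$ points. Resolving these points proves the lemma. ∎

**Proof of Theorem C.** Theorem 4.2 and Lemma 5.1 in the injective case, and Lemma 5.2 and (F1) otherwise, give $x(q^!\alpha)\ge\deg q\cdot\mu(\alpha)$ for every finite cover $q$. In the injective case, apply Theorem 4.2 to a common finite cover of the domain of $q$ and the bundle from Lemma 5.1; a finite cover of a circle bundle is again a circle bundle.

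For the opposite inequality, Lemma 5.1 lets us assume that $M$ is a circle bundle over $N$. Represent $p_*\alpha$ by a norm-minimizing surface $\Sigma$. After compressing, its components of positive genus are $\pi_1$-injective. Let $n$ be their number.

Given $k$, residual finiteness provides a finite quotient of $\pi_1(N)$ in which each of these $n$ surface groups has image of order at least $k$. Let $d$ be the order of the quotient. In the corresponding cover, the preimage of $\Sigma$ has at most $nd/k$ components of positive genus. For the induced cover $q$ of $M$, Lemma 6.1 gives
$$x(q^!\alpha)/d\le\mu(\alpha)+2n/k.$$
Let $k\to\infty$.

The last assertion of the theorem follows from this formula for the infimum and the inequality $x(q^!\alpha)\le\deg q\cdot x(\alpha)$. ∎

## 7. Proof of Theorem D

By (F4), we may start with a closed hyperbolic manifold $N_0$ whose fundamental group surjects onto the free group of rank two.

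Such an $N_0$ contains disjoint connected surfaces $R$ and $S$ whose union has connected complement. Indeed, realize the surjection by a map to a wedge of two circles, and take the preimages of a regular point on each circle. The dual graph of this surface has first Betti number at least two. Choose two edges outside a spanning tree.

Choose a loop $\gamma$ disjoint from $R$ with $S\cdot\gamma=1$, and a collar $R\times[0,1]$ disjoint from $S\cup\gamma$.

Let $N$ be the cyclic cover of degree $d$ dual to $R$; we choose $d$ below. It contains lifted collars $C_t$, for $t\in\mathbb Z/d$, in cyclic order. Between $C_t$ and $C_{t+1}$ lie lifts $S_t$ and $\gamma_t$, with $S_t\cdot\gamma_{t'}=\delta_{tt'}$.

A *level* is a surface $R\times\{u\}$ in one of the collars. Call a level *good* for a smooth map $f\colon G\to N$ if $f$ is transverse to it and each circle in its preimage maps to a loop that is null-homotopic in the level.

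**Lemma 7.1.** *There is a constant $A$, independent of $d$, with the following property. If all components of a surface $G$ have genus at least two, then every map $G\to N$ is homotopic to a smooth map for which all but at most $A\chi_-(G)$ collars contain a good level.*

*Proof.* We use Gromov–Thurston straightening. A component of genus $g$ has a one-vertex triangulation with $4g-2\le3(2g-2)$ triangles. Homotope the map so that each triangle is geodesic, and hence has area at most $\pi$. After smoothing, we have a map $f$ of area at most $4\pi\chi_-(G)$, counted with multiplicity.

By compactness, there is $\varepsilon>0$ such that every loop of length less than $\varepsilon$ in a level is null-homotopic in that level. Let $\kappa$ bound the gradient of the collar coordinate $u$. Both constants depend only on the collar in $N_0$.

Suppose that $C_t$ contains no good level. By Sard's theorem, for almost every $u$ the curves of $f$ in that level have total length at least $\varepsilon$. By the coarea formula, $f$ has area at least $\varepsilon/\kappa$ in $C_t$. So $A=4\pi\kappa/\varepsilon$ works. ∎

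### The class

Write elements of $H_2(S^1\times N)=H_2(N)\oplus H_1(N)$ as pairs. With suitable orientations,
$$(\sigma,c)\cdot(\sigma',c')=\sigma\cdot c'+\sigma'\cdot c.$$

Put $k=K+|s|+2$, and choose nonzero integers $m_1,\dots,m_k$ with $2\sum m_i=s$. Choose an integer $w>Ak(\chi_-(S)+1)$ and put $d=kw$. Define
$$\sigma=\sum_{i=1}^k[S_{iw}],\qquad c=\sum_{i=1}^km_i[\gamma_{iw}],\qquad \alpha=(\sigma,c).$$
Then $\alpha\cdot\alpha=s$ and $\|\sigma\|_T\le k\chi_-(S)$. It suffices to prove that $x(\alpha)\ge\|\sigma\|_T+k$.

Suppose, to the contrary, that $F$ represents $\alpha$ and $\chi_-(F)<\|\sigma\|_T+k$. Let $F_j$ be its components of genus at least two, and write $[F_j]=(\sigma_j,c_j)$.

Every map of a sphere or torus into $N$ is null-homologous, because $N$ is aspherical and the abelian subgroups of $\pi_1(N)$ are trivial or infinite cyclic. Hence $\sum\sigma_j=\sigma$. Put $\delta_j=\chi_-(F_j)-\|\sigma_j\|_T$. Inequality (1) and the triangle inequality give
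$$\delta_j\ge|F_j\cdot F_j|,\qquad \sum_j\delta_j<k. \tag{5}$$

### Cutting into pieces

Apply Lemma 7.1 to the projection $\bigcup F_j\to N$. Since $A\chi_-(F)<w$, there is a good level between $S_{iw}$ and $S_{(i+1)w}$ for each $i$. These $k$ levels cut $N$ into blocks $W_1,\dots,W_k$, with $S_{iw}\cup\gamma_{iw}\subset\operatorname{int}W_i$.

Cut $F_j$ along the preimages of these levels. Cap both sides of each circle with the same singular disc in its level. This produces closed singular surfaces, called *pieces*, each belonging to one block. Their classes sum to $\sigma_j$.

Call a piece *large* if its genus is at least two. The other pieces are null-homologous in $N$. Let $r_j$ be the number of large pieces of $F_j$. Let $h_j\ge0$ be the genus of $F_j$ minus the sum of their genera. By (F1), $\|\sigma_j\|_T$ is at most the total complexity of the large pieces. Therefore
$$\delta_j\ge2(r_j+h_j-1). \tag{6}$$

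Call $F_j$ *local* if $r_j=1$, $h_j=0$ and $F_j\cdot F_j=0$. If $F_j$ is not local, then (5) and (6) give $\delta_j\ge r_j$. So the non-local components have fewer than $k$ large pieces altogether. Choose a block $W_i$ to which none of these pieces belongs.

### The contradiction

Suppose that $F_j$ is local. Before capping, its large piece is a subsurface of full genus, and so carries all of $H_1(F_j)$. The class $c_j$ is represented by the projection of the 1-cycle $F_j\cap(\{\theta\}\times N)$, for generic $\theta$. Hence both $\sigma_j$ and $c_j$ come from the homology of the block of that piece.

Let $\beta=(\sigma',c')$ be the sum of the classes of the local components whose large piece belongs to $W_i$. The components of $F$ are disjoint, and local components have square zero. Thus
$$\alpha\cdot\beta=\beta\cdot\beta=0. \tag{7}$$

The classes $\sigma'$ and $c'$ come from $W_i$. By the choice of $i$, the class $\sigma-\sigma'$ is a sum of classes coming from the other blocks. Classes from different blocks have intersection number zero, since they can be pushed into the interiors of their blocks. Consequently,
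$$\sigma'\cdot c=m_i\,\sigma'\cdot\gamma_{iw}=m_i\,\sigma\cdot\gamma_{iw}=m_i,
\qquad
\sigma\cdot c'=\sigma'\cdot c'=\tfrac12\,\beta\cdot\beta=0.$$
So $\alpha\cdot\beta=m_i\ne0$, contradicting (7). This proves Theorem D. ∎
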